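\documentclass[12pt,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\textbf{Fourier Transforms between Spherical\\
Elliptic Double Affine Hecke Algebras of Types $A_n$ and $C_n$}}

\vspace{18pt}
\underline{ABSTRACT}
\end{center}

We consider the algebras of Weyl group invariant elliptic difference
operators defined by residue conditions, with a non-torsion step.
We prove that the kernels of Spiridonov and Warnaar induce
anti-isomorphisms between two such algebras of type $A_n$, and between
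algebras of types $A_n$ and $C_n$. One explicit resonance is excluded in
the first case, and in the second case when $n\le3$.
This establishes the Fourier transforms whose existence was left open by Rains.
The transforms respect vanishing conditions along arbitrary weights.
In particular, the algebra of type $C_n$ with a coupling parameter is
realized by operators of type $A_n$.

\section{Introduction}

The Fourier transform is a basic symmetry of the double affine Hecke
algebras \cite{Ch}. In \cite{R}, Rains defined elliptic analogues of these
algebras. Their spherical algebras consist of invariant difference
operators whose coefficients are ratios of theta functions.
When the step $q$ is not torsion, they are cut out by the residue
conditions of Ginzburg, Kapranov and Vasserot \cite{GKV}, together with
vanishing conditions which carry the parameters.
In rank one the Fourier transform is an elliptic hypergeometric integral
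operator \cite{DS,R1}. Rains extended it to type $C_n$ with exactly one
coupling parameter $t$ on the short roots \cite[Section 8]{R}.

Among the open problems in the introduction of \cite{R} is the existence
of further Fourier transforms, for the algebras \emph{without} the
parameter $t$. Spiridonov and Warnaar \cite{SW} had found integral
transformations attached to the pairs $(A_n,A_n)$, $(A_n,C_n)$ and
$(C_n,A_n)$. Rains suggested that the first should relate two spherical
algebras of type $A_n$, and that the others should relate an algebra of
type $A_n$ to one of type $C_n$. He named as the main obstacle the lack of
control over the spaces of globally defined operators, which are no longer
deformations of symmetric powers.
The same kernels occur in the duality walls of Gaiotto and Kim \cite{GK},
one of which joins five-dimensional gauge theories with groups $SU(n+1)$
and $Sp(n)$. Nazzal and Nedelin \cite{NN} proved a kernel identity for a
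particular pair of operators of types $A_2$ and $C_2$.

Here we construct these transforms on the whole algebras, for all
$n\ge2$ and all non-torsion $q$. We state them in contravariant form:
for each operator $D$ on one side there is exactly one operator $\widehat D$
on the other side such that
\begin{equation}\label{eq:kernelid}
 D_xK(x,y)=\widehat D_yK(x,y),
\end{equation}
where $K$ is the kernel. The only further assumption is the non-resonance
condition \eqref{eq:NR}, which is empty for $(A_n,C_n)$ with $n\ge4$.
No generators of the algebras are needed. We show that both sides of
\eqref{eq:kernelid} run through one and the same space of Weyl group
invariant theta functions. This also describes the spaces of global
operators. The triangular evaluation of products of theta functions, which
we use throughout, is borrowed from elliptic interpolation theory; see Ito and
Noumi \cite{IN1,IN2}.

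Section 2 fixes the root systems and the kernels, and section 3 defines the
operators. In section 4 we show that the kernel detects the residue
conditions. In section 5 we identify the operators of either type with
theta functions in two sets of variables. The main theorem
(Theorem \ref{thm:main}) is proved in section 6, and is extended to algebras
with parameters in section 7. Section 8 contains some remarks, and the
facts on theta functions are collected in the Appendix.

We close this introduction with the simplest instances of
\eqref{eq:kernelid}. Let $T_i$ be the shift of $x_i$ by $q$.
For $(A_n,A_n)$, with $s=\sum x_i$ and $s'=\sum y_j$, the multiplication
by $\prod_{j=1}^{n+1}\theta(z+y_j)$ corresponds to
\begin{equation}\label{eq:exA}
 \sum_{i=1}^{n+1}\frac{\theta(s+s'+z-x_i)}{\theta(s+s')}
 \prod_{j\ne i}\frac{\theta(z-x_j)}{\theta(x_i-x_j)}\;T_i .
\end{equation}
For $(A_n,C_n)$, the multiplication by
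$\prod_{j=1}^n\theta(z+y_j)\theta(z+s'-y_j)$ corresponds to
\begin{equation}\label{eq:exC}
 \sum_{i=1}^{n+1}\prod_{j\ne i}
 \frac{\theta(z-x_j)\,\theta(z+x_j+s')}{\theta(x_i-x_j)}\;T_i .
\end{equation}
These two cases are the classical interpolation formulas for theta
functions of $z$.

\section{Root Systems and Kernels}

Let $n\ge2$, $N=n+1$ and $\Lambda=\Z+\Z\tau$ with $\operatorname{Im}\tau>0$.
We fix $q\in\C$ such that $kq\notin\Lambda$ for all $k\ge1$, and put
$\Omega=\Lambda+\Z q$. The functions $\theta(u)$, $[u]_k$ and $\Gamma(u)$
are defined in the Appendix.

We realize both root systems in such a way that the roots are the
differences $x_i-x_j$ $(i\ne j\in I)$ of the coordinates on a space
$V\subset\C^I$. This space carries an invariant linear form $\nu$:
\begin{align*}
 A_n:\quad& I=\{1,\dots,N\}, && V=\C^I, && \nu(x)=x_1+\dots+x_N;\\
 C_n:\quad& I=\{\pm1,\dots,\pm n\}, &&
 V=\{x\mid x_i+x_{-i}=x_1+x_{-1}\ \forall i\}, && \nu(x)=x_1+x_{-1}.
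\end{align*}
The Weyl group $W$ is the group of permutations of $I$ which preserve $V$.
The coroot of $\alpha=x_i-x_j$ is $\alpha^\vee=e_i-e_j$, except for the short
roots of $C_n$, where it is $e_i-e_j+e_{-j}-e_{-i}$.
For $s\in\C$ and $m\in\Z$ let
\begin{equation}
 V_s=\nu^{-1}(s),\qquad L_m=V_m\cap\Z^I,\qquad L_m^+=V_m\cap\Z_{\ge0}^I .
\end{equation}
The sum of all coordinates is constant on $V_s$.
The functions $x_1,\dots,x_n$ are coordinates on $V_s$ and identify
$L_m$ with $\Z^n$. We write $\lambda\le\kappa$ if $\lambda_i\le\kappa_i$ for
$1\le i\le n$. The elements of $L_0+\tau L_0$ are called periods, and a
meromorphic function on $V_s$ invariant under them is called elliptic.

A \emph{root hyperplane} of $V_s$ is a hyperplane
\begin{equation}\label{eq:H}
 H:\quad x_i-x_j+kq=\omega\qquad(i\ne j,\ k\in\Z,\ \omega\in\Lambda).
\end{equation}
Since $q$ is not torsion, $H$ determines an involution of $L_m$,
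\begin{equation}
 \lambda^H=\lambda-(\lambda_i-\lambda_j-k)\alpha^\vee,\qquad
 \lambda^H_i=\lambda_j+k,\quad \lambda^H_j=\lambda_i-k .
\end{equation}
We say that a meromorphic function is \emph{regular} (respectively a
\emph{unit}) along a hyperplane if its order there is nonnegative
(respectively zero).

From now on $x\in V$ is of type $A_n$. A second variable $y\in V'$ is of
type $A_n$ in \emph{case AA} and of type $C_n$ in \emph{case AC}.
Objects attached to $y$ carry a prime. Put $\chi=0$ in case AA and
$\chi=1$ in case AC. The kernel is
\begin{equation}
 K(x,y)=\prod_{i\in I,\,j\in I'}\Gamma(x_i+y_j)
 \prod_{1\le i<j\le N}\Gamma\bigl(x_i+x_j+\nu'(y)\bigr)^{-\chi}.
\end{equation}
Apart from the integration measures and elementary factors, these are the
kernels of \cite{SW} in additive variables. We shall only use the ratios
\begin{equation}
 K_\lambda=\frac{K(x+q\lambda,y)}{K(x,y)},\qquad
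 K'_\mu=\frac{K(x,y+q\mu)}{K(x,y)}\qquad(\lambda\in L_m,\ \mu\in L'_{m'}),
\end{equation}
which are finite products of theta functions and their inverses.
We fix $s,s'\in\C$ and restrict the variables to $X=V_s$ and $Y=V'_{s'}$.
Unless the contrary is stated, we assume
\begin{equation}\label{eq:NR}
 s+s'\notin\Omega\ \text{ in case AA},\qquad
 2s+Ns'\notin\Omega\ \text{ in case AC with } n\le3 .
\end{equation}

\begin{lm}\label{lm:ratio}
Let $H\subset X$ be the root hyperplane \eqref{eq:H}. The restriction of
$K_{\lambda^H}/K_\lambda$ to $H\times Y$ does not depend on $y$, and equals $1$
if $\omega=0$. The same holds for $K'_\mu$ with the roles of $x$ and $y$
exchanged.
\end{lm}
\begin{proof}
Put $u=x_i+\lambda_iq$ and $p=\lambda^H_i-\lambda_i$. On $H$, the factors of
the ratio which contain $y$ are
$\prod_{l\in I'}[u+y_l]_p/[u-\omega+y_l]_p$. By \eqref{eq:quasi} this depends
on $y$ only through the constant $\sum_l y_l$.
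If $\omega=0$, then $x+q\lambda^H$ and $x+q\lambda$ are conjugate under $W$,
so the ratio is $1$. For $K'_\mu$ the argument is the same, with two
such products in the case of a short root of $C_n$.
\end{proof}

\section{Spherical Algebras}

Let $(T^\lambda f)(x)=f(x+q\lambda)$.

\begin{defn}\label{def:D}
For $m,m'\in\Z$, let $\cD(s,s';m,m')$ be the space of finite sums
$D=\sum_{\lambda\in L_m}a_\lambda(x)T^\lambda$, with $a_\lambda$ meromorphic
on $X$, such that:
\begin{enumerate}
\item[{\rm(D1)}] $a_{w\lambda}(wx)=a_\lambda(x)$ for $w\in W$;
\item[{\rm(D2)}] $a_\lambda K_\lambda/K'_\mu$ is elliptic in $x$ for
$\mu\in L'_{m'}$;
\item[{\rm(D3)}] the poles of $a_\lambda$ are simple and lie on root
hyperplanes, and $a_\lambda K_\lambda+a_{\lambda^H}K_{\lambda^H}$ is regular
along $H\times Y$ for every root hyperplane $H$.
\end{enumerate}
The space $\cD'(s,s';m,m')$ of operators
$\sum_{\mu\in L'_{m'}}b_\mu(y)T^\mu$ is defined by the same conditions with
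$(x,W,K_\lambda,L_m)$ and $(y,W',K'_\mu,L'_{m'})$ exchanged.
We denote by $\cD_+$ and $\cD'_+$ the subspaces of operators supported on
$L^+_m$ and $L'^{+}_{m'}$.
\end{defn}

These are the global sections of the spherical algebras and bimodules
without parameters, in the twist prescribed by the kernel.
Indeed, (D2) only specifies the line bundle of which $a_\lambda$ is a section.
By Lemma \ref{lm:ratio}, (D3) is a linear relation between the residues of
$a_\lambda$ and $a_{\lambda^H}$ which does not involve $y$. For $\omega=0$ it
is the usual condition
$\operatorname{Res}_H(a_\lambda+a_{\lambda^H})=0$ of \cite{GKV,R}, and for
$\omega\ne0$ it is the same condition with the transition factor of the twist.

We regard the pairs $P=(s,s')$ satisfying \eqref{eq:NR} as objects.
For $P_1=(s+mq,s')$ and $P_2=(s,s'+m'q)$ we write
\begin{equation}
 \cD(P_1,P_2)=\cD(s,s';m,m'),\qquad \cD'(P_2,P_1)=\cD'(s,s';m,m').
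\end{equation}
That these spaces are closed under composition will come out of the proof
of Theorem \ref{thm:main}. The spherical algebras themselves are $\cD(P,P)$ and
$\cD'(P,P)$.

The following substitution will be called \emph{shifting}.
Let $\one=(1,\dots,1)$ and $d\in\Z$. Since $K(x+c\one,y-c\one)=K(x,y)$, the
replacement
\begin{equation}\label{eq:shift}
 y\to y-dq\one,\qquad \lambda\to\lambda+d\one,\qquad \mu\to\mu+d\one
\end{equation}
leaves the functions $K(x+q\lambda,y)$ and $K(x,y+q\mu)$ unchanged.
It multiplies all $K_\lambda$ and $K'_\mu$ by a common factor, which is a unit
along all root hyperplanes in $x$ and in $y$. Hence it identifies the spaces
of Definition \ref{def:D} with those for
$(s,\,s'-dq\nu'(\one);\,m+Nd,\,m'+d\nu'(\one))$, and it respects
\eqref{eq:kernelid} and \eqref{eq:NR}. Taking $d$ large, we may assume that
$m,m'\ge0$ and that any given finite set of $\lambda$'s and $\mu$'s has
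nonnegative coordinates.

\section{Triangularity and Residue Conditions}

Let $m,m'\ge0$ and $B=\prod_{i<j}[x_i+x_j+s']_{m'}^{\chi}$.
For $\lambda\in L_m^+$ and $\mu\in L'^{+}_{m'}$ put
\begin{align}
 \Phi_\lambda&=BK_\lambda=\prod_{i\in I,\,j\in I'}[x_i+y_j]_{\lambda_i}
 \prod_{i<j}[x_i+x_j+s'+m'q]_{\lambda_i+\lambda_j-m'}^{-\chi},\label{eq:Phi}\\
 \Psi_\mu&=BK'_\mu=\prod_{i\in I,\,j\in I'}[x_i+y_j]_{\mu_j}.
\end{align}
Let $\Theta_k$ denote the space of invariant holomorphic theta functions of
level $k$ (see the Appendix). Then $\Phi_\lambda(x,\cdot)\in\Theta_m(Y)$ for
generic $x$, and $\Psi_\mu(\cdot,y)\in\Theta_{\bar m}(X)$. Here $\bar m=m'$ in
case AA and $\bar m=nm'$ in case AC.

For $\kappa\in\Z^n_{\ge0}$ let
\begin{equation}
 Z_\kappa=\{(x,y)\in X\times Y\mid x_j+y_j+\kappa_jq=0\quad(1\le j\le n)\}.
\end{equation}
Both projections $Z_\kappa\to X$ and $Z_\kappa\to Y$ are isomorphisms.
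The only sums $x_i+y_j$ which are constant on $Z_\kappa$ are
$x_j+y_j=-\kappa_jq$ $(j\le n)$ and, in case AA,
$x_N+y_N=s+s'+q\sum\kappa_j$.
A hyperplane of $Z_\kappa$ is called \emph{special} if one of the other sums
takes a value in $\Omega$ on it. We use the same word for its images in $X$ and
in $Y$. The resulting families do not depend on $\kappa$. They consist of the
root hyperplanes and the following ones:
\begin{align}
 &\text{AA, in }X:&& x_i-x_N+s+s'\in\Omega\quad(i\le n),
   \quad\text{and likewise in }Y;\label{eq:sp1}\\
 &\text{AC, in }X:&& x_i+x_j+s'\in\Omega\quad(i<j\le N),\qquad
   2x_j+s'\in\Omega\quad(j\le n);\label{eq:sp2}\\
 &\text{AC, in }Y:&& s+y_1+\dots+y_n+y_j\in\Omega\quad(j\in I').\label{eq:sp3}
\end{align}
In case AC we shall often use the following fact:
\begin{itemize}
\item[$(*)$] the hyperplanes $x_i+x_j+s'\in\Omega$ with $i\le j\le N$ are not
root hyperplanes, and different pairs $(i,j)$ give different hyperplanes.
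\end{itemize}
Indeed, no form $x_i+x_j$ is parallel to a root on $X$. Up to permutation,
the only parallel pairs among these forms are $x_1+x_2,\ 2x_3$ for $N=3$ and
$x_1+x_2,\ x_3+x_4$ for $N=4$. A coincidence would then force
$2s+Ns'\in\Omega$.

\begin{lm}\label{lm:tri}
The restriction $\Phi_\lambda|_{Z_\kappa}$ is zero unless $\lambda\le\kappa$.
If $\lambda\le\kappa$, it is nonzero, and its zeros and poles lie on special
hyperplanes. The same holds for $\Psi_\mu|_{Z_\kappa}$.
\end{lm}
\begin{proof}
The constant $[-\kappa_jq]_{\lambda_j}$ vanishes if and only if
$\lambda_j>\kappa_j$. In case AA the constant $[x_N+y_N]_{\lambda_N}$ is
nonzero by \eqref{eq:NR}. Every other theta factor is nonconstant, and vanishes
only on special hyperplanes.
\end{proof}

Thus, if $F=\sum_{\lambda\in L^+_m}a_\lambda(x)\Phi_\lambda$, the coefficients
are determined recursively by
\begin{equation}\label{eq:rec}
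 a_\kappa\Phi_\kappa=F-\sum_{\lambda<\kappa}a_\lambda\Phi_\lambda
 \quad\text{on }Z_\kappa\qquad(\kappa\in L^+_m).
\end{equation}
There is an identical recursion for $F=\sum b_\mu(y)\Psi_\mu$.
In particular both kinds of expansion are unique.

\begin{prop}\label{prop:res}
Let $a_\lambda$ $(\lambda\in L_m)$ be meromorphic functions on $X$, almost all
zero, and let $H\subset X$ be a root hyperplane. Then $\sum a_\lambda K_\lambda$
is regular along $H\times Y$ if and only if, for every $\lambda$, the function
$a_\lambda$ has at most a simple pole along $H$ and
$a_\lambda K_\lambda+a_{\lambda^H}K_{\lambda^H}$ is regular along $H\times Y$.
The same holds for sums $\sum b_\mu K'_\mu$ and root hyperplanes of $Y$.
\end{prop}
\begin{proof}
The condition is clearly sufficient. For the converse, we shift so that the
support lies in a set $S\subset L^+_m$ with $S^H=S$.
Let $U$ be a small neighborhood of a generic point of $H$, and let $\varepsilon$
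be a linear equation of $H$. By assumption $F=\sum a_\lambda\Phi_\lambda$ is
holomorphic on $U\times Y$.

Let $p$ be the number of two-element orbits $\{\lambda,\lambda^H\}$ in $S$, and
choose a representative $\lambda$ of each. By Lemma \ref{lm:ratio} there is a
holomorphic function $c_\lambda$ on $U$ such that
$\Phi^*_\lambda=(\Phi_{\lambda^H}-c_\lambda\Phi_\lambda)/\varepsilon$ is
holomorphic on $U\times Y$. We have
\begin{equation}
 a_\lambda\Phi_\lambda+a_{\lambda^H}\Phi_{\lambda^H}
 =(a_\lambda+c_\lambda a_{\lambda^H})\Phi_\lambda
 +\varepsilon a_{\lambda^H}\Phi^*_\lambda .
\end{equation}
Replace each $\Phi_{\lambda^H}$ by $\Phi^*_\lambda$. It suffices to show that
the coefficients of $F$ in the new family are holomorphic on $U$.
Restriction to $Z_\kappa$ $(\kappa\in S)$ gives a square linear system for these
coefficients, with holomorphic entries and holomorphic right-hand side.
By Lemma \ref{lm:tri} its determinant is $\varepsilon^{-p}\Delta$, where
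$\Delta=\prod_{\lambda\in S}\Phi_\lambda|_{Z_\lambda}$.
All of this applies equally to the $\Psi_\mu$. After moving $H$ by the Weyl group,
three cases remain.

(i) \emph{Type $A_n$, $H:\ x_1-x_N+kq=\omega$.}
By \eqref{eq:NR} and $(*)$, the only factor of $\Phi_\lambda|_{Z_\lambda}$ which
can fail to be a unit along $H$ is
\[
 [x_N+y_1]_{\lambda_N}=[x_N-x_1-\lambda_1q]_{\lambda_N}.
\]
It vanishes on $H$, and then simply, if and only if $0\le\lambda_1-k<\lambda_N$.
Since $\lambda_1-k=\lambda^H_N\ge0$, this means $\lambda^H_N<\lambda_N$.
This holds for exactly one member of each two-element orbit, and for no fixed
point. So $\varepsilon^{-p}\Delta$ is a unit, and we are done.

(ii) \emph{Type $C_n$, $H:\ y_1-y_{-1}+kq=\omega$.}
The argument is the same, with the factor $[x_1+y_{-1}]_{\mu_{-1}}$.
A hyperplane \eqref{eq:sp3} is parallel to $H$ only for $n=2$, $j=-2$, and then it
differs from $H$ by \eqref{eq:NR}.

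(iii) \emph{Type $C_n$, $H:\ y_1-y_2+kq=\omega$.}
No hyperplane \eqref{eq:sp3} is parallel to $H$, and two factors of
$\Psi_\mu|_{Z_\mu}$ matter. As in (i), $[x_1+y_2]_{\mu_2}$ has a simple zero
if and only if $\mu^H_2<\mu_2$, and $[x_2+y_1]_{\mu_1}$ has one if and only if
$\mu^H_1<\mu_1$. Hence $\Delta$ has order $2p$.
Let $x(\kappa)\in X$ be defined by $(x(\kappa),y)\in Z_\kappa$. For $y\in H$ we have
\[
 x(\kappa^H)_1=x(\kappa)_2-\omega,\qquad x(\kappa^H)_2=x(\kappa)_1+\omega,
\]
and the other coordinates agree. Therefore there is a holomorphic function
$c'_\kappa$ on $U$ such that $f(x(\kappa^H))=c'_\kappa f(x(\kappa))$ for all
$y\in H\cap U$ and all $f\in\Theta_{\bar m}(X)$. As functions of $x$, the functions
$F$, $\Psi_\mu$ and $\Psi^*_\mu$ belong to $\Theta_{\bar m}(X)$.
So, for each two-element orbit, we may subtract $c'_\kappa$ times the equation
$\kappa$ from the equation $\kappa^H$ and divide by $\varepsilon$.
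The system remains holomorphic, and its determinant becomes the unit
$\varepsilon^{-2p}\Delta$.
\end{proof}

\section{Theta Functions in Two Sets of Variables}

We keep $m,m'\ge0$. Our plan is to show that $\cD_+$ and $\cD'_+$ are both
isomorphic to the following space.

\begin{defn}
$\cM$ is the space of holomorphic functions $F$ on $X\times Y$ such that
$F(\cdot,y)\in\Theta_{\bar m}(X)$, $F(x,\cdot)\in\Theta_m(Y)$ and, in case AC,
\begin{equation}\label{eq:wheel}
 F=0\quad\text{if}\quad x_1+y_1+kq=x_2+y_{-1}+lq=0,\qquad
 k,l\ge0,\quad k+l<m'.
\end{equation}
\end{defn}

Such an $F$ also vanishes on all images of these loci under $W\times W'$ and the
periods. In case AC we need one identity. Suppose that $x_1+y_1+kq=0$ and
$i\ne1$, and put $u=x_1+x_i+s'$. Then $x_i+y_{-1}=u+kq$, and
\begin{equation}\label{eq:key}
 \frac{[x_i+y_{-1}]_{\lambda_i}}{[u+m'q]_{\lambda_1+\lambda_i-m'}}
 =[u+kq]_{m'-k}\;[u+(\lambda_1+\lambda_i)q]_{k-\lambda_1},
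\end{equation}
as one sees by writing both sides in terms of $\Gamma$.

\begin{lm}\label{lm:cancel}
If $\sum a_\lambda T^\lambda\in\cD_+$, then
$F=\sum a_\lambda\Phi_\lambda$ belongs to $\cM$.
\end{lm}
\begin{proof}
The invariance and the levels follow from (D1) and (D2), and $F$ is regular along
root hyperplanes by (D3). This settles case AA.

In case AC, by \eqref{eq:Phi} and $(*)$, $F$ can still have simple poles on
hyperplanes $x_i+x_j+s'+pq\in\Lambda$ with $p\ge m'$. Suppose that it does, and
take the largest such $p$. By symmetry and quasi-periodicity there is a pole along
$H:\ x_1+x_2+s'+pq=0$. Let $G\ne0$ be the restriction of
$\theta(x_1+x_2+s'+pq)F$ to $H\times Y$. We fix $x_3,\dots,x_N$ generically,
subject to the equations of $H$, then fix $y$ generically, and regard $G$ as a
function of $x_1$. We count its zeros and poles modulo $\Lambda$.

Since $F$ has level $nm'$, the function $G$ has $2nm'$ more zeros than poles.
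Since $F\prod_{i<j}[x_i+x_j+s'+m'q]_{p+1-m'}$ is holomorphic, the poles of $G$
come from the pairs $(1,j)$ and $(2,j)$ with $j\ge3$. There are at most
$2(n-1)(p+1-m')$ of them.
Finally, only the terms with $\lambda_1+\lambda_2>p$ contribute to $G$. At the point
$x_1=-y_j-kq$, where $j\in I'$ and $0\le k\le p$, we have
$x_2+y_{-j}+(p-k)q=0$. So $[x_1+y_j]_{\lambda_1}[x_2+y_{-j}]_{\lambda_2}$ vanishes
there for every contributing $\lambda$. The other factors are finite at this point,
because the positions of their poles do not depend on $y$.
Hence $G$ has at least $2n(p+1)$ zeros, and
\[
 2n(p+1)-2(n-1)(p+1-m')\le2nm' .
\]
This says $p<m'$, a contradiction. Thus $F$ is holomorphic.

On the hyperplane $x_1+y_1+kq=0$ only the terms with $\lambda_1\le k$ survive.
By \eqref{eq:key} with $i=2$, and by $(*)$, each of them vanishes on
$u+(k+l)q=0$ for $0\le l<m'-k$. This is \eqref{eq:wheel}.
\end{proof}

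\begin{prop}\label{prop:A}
The map $\sum a_\lambda T^\lambda\mapsto\sum a_\lambda\Phi_\lambda$ is a
bijection from $\cD_+$ to $\cM$.
\end{prop}
\begin{proof}
It remains to prove surjectivity. By Lemma \ref{lm:tri}, the functions
$\Phi_\lambda(x,\cdot)$ are linearly independent for generic $x$. Their number
is $\binom{m+n}{n}=\dim\Theta_m(Y)$. Hence each $F\in\cM$ has an expansion
$\sum a_\lambda\Phi_\lambda$. By \eqref{eq:rec} the $a_\lambda$ are meromorphic,
with poles only on special hyperplanes.

We have $\Phi_{w\lambda}(wx,y)=\Phi_\lambda(x,y)$. For a period $\beta$, the ratio
$\Phi_\lambda(x+\beta,y)/\Phi_\lambda(x,y)$ does not depend on $y$.
So the uniqueness of the expansion gives (D1) and (D2).

By (D1), the set of hyperplanes along which some $a_\lambda$ has a pole is
$W$-invariant. It therefore contains no hyperplane with a non-special conjugate.
A hyperplane \eqref{eq:sp1} is conjugate to one of the form
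$x_1-x_2+s+s'\in\Omega$, which is not special by \eqref{eq:NR}.
A hyperplane $2x_j+s'\in\Omega$ is conjugate to one of the form
$2x_N+s'\in\Omega$, which is not special by $(*)$.

In case AC we must still exclude a hyperplane $H$ on which $u=x_1+x_N+s'$ takes
a value in $\Omega$. Divide \eqref{eq:rec} by $g=[u+\kappa_1q]_{m'-\kappa_1}$.
By \eqref{eq:key} with $i=N$, and by $(*)$, the function $\Phi_\lambda/g$ on
$Z_\kappa$ is regular along $H$ for $\lambda\le\kappa$, and is a unit for
$\lambda=\kappa$. The function $F/g$ on $Z_\kappa$ is regular along $H$ as well.
For $\kappa_1\ge m'$ this is because $1/g$ is holomorphic. For $\kappa_1<m'$ the
zeros of $g$ are simple, and $F$ vanishes on them by \eqref{eq:wheel}.
By induction on $\kappa$, every $a_\kappa$ is regular along $H$.

Thus all poles lie on root hyperplanes, and Proposition \ref{prop:res} gives (D3).
\end{proof}

In case AA this proposition applies to $\cD'_+$ too, by symmetry. In case AC the
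functions $\Psi_\mu$ are indexed by $\{0,\dots,m'\}^n$, and in general they do not
span $\Theta_{nm'}(X)$. The dimension count is replaced by the next lemma.
In it we allow $n=1$ and do not assume \eqref{eq:NR}.

\begin{lm}\label{lm:unique}
In case AC, let $y_1,\dots,y_n$ be linearly independent over $\mathbb{Q}$ modulo
the $\mathbb{Q}$-span of $1,\tau,q,s,s'$. If $n=3$, assume $s+2s'\notin\Omega$.
Let $f\in\Theta_{nm'}(X)$ vanish
\begin{enumerate}
\item[{\rm(a)}] at the points $x_j=-y_j-\kappa_jq$ $(1\le j\le n)$, for all
$\kappa\in\{0,\dots,m'\}^n$;
\item[{\rm(b)}] if $n\ge2$, on the loci $x_1+y_j+kq=x_2+y_{-j}+lq=0$, for
$1\le j\le n$, $k,l\ge0$ and $k+l<m'$.
\end{enumerate}
Then $f=0$.
\end{lm}
\begin{proof}
It suffices to show that $f$ vanishes on $x_1+y_j+kq=0$ for $1\le j\le n$ and
$0\le k\le m'$. For then
$f/\prod_{i\in I}\prod_{j=1}^n[x_i+y_j]_{m'+1}$ is a holomorphic theta function
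of level $-n$, hence zero. For $n=1$ this vanishing is (a).

Let $n\ge2$. We use induction on $n$ and, for fixed $n$, on $k$. By symmetry we
may take $j=1$. The restriction of $f$ to $x_1=-y_1-kq$ is a symmetric theta
function of level $nm'$ in $x_2,\dots,x_N$, whose sum is $\tilde s=s+y_1+kq$.
By the induction on $k$ and by (b), this restriction equals
\begin{equation}\label{eq:factor}
 \tilde f\;\prod_{i=2}^N[x_i+y_1]_k\,[x_i+y_{-1}]_{m'-k},
\end{equation}
where $\tilde f$ is holomorphic, symmetric and of level $(n-1)m'$.

The data $(\tilde s,s',y_2,\dots,y_n)$ satisfy the assumptions of the lemma for
$n-1$, and \eqref{eq:factor} vanishes on the corresponding sets (a) and (b).
We claim that the product in \eqref{eq:factor} vanishes identically on none of
them. On such a set, each sum $x_i+y_{\pm1}$ is either nonconstant, or a constant
which involves some $y_j$ with a nonzero coefficient and so lies outside $\Omega$.
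There is one exception: for $n=3$, on a locus (b), we have
$x_4+y_{-1}\in s+2s'+\Z q$. This lies outside $\Omega$ by assumption.
Hence $\tilde f$ satisfies (a) and (b), and $\tilde f=0$.
\end{proof}

\begin{prop}\label{prop:C}
The map $\sum b_\mu T^\mu\mapsto\sum b_\mu\Psi_\mu$ is a bijection from
$\cD'_+$ to $\cM$.
\end{prop}
\begin{proof}
We need only treat case AC. The image of an operator has the required invariance
and levels by (D1) and (D2), and is holomorphic by (D3).
Each $\Psi_\mu$ vanishes on the locus \eqref{eq:wheel}, since otherwise
$m'=\mu_1+\mu_{-1}\le k+l$. As this locus projects onto $Y$, the image lies in $\cM$.
Injectivity follows from Lemma \ref{lm:tri}.

Conversely, let $F\in\cM$ and define $b_\mu$ by the recursion \eqref{eq:rec} for the
$\Psi_\mu$. Lemma \ref{lm:unique} applies to $F-\sum b_\mu\Psi_\mu$ for a dense set
of $y$, so $F=\sum b_\mu\Psi_\mu$. As in Proposition \ref{prop:A}, we obtain (D1)
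and (D2), and the polar hyperplanes of the $b_\mu$ form a $W'$-invariant set of
special hyperplanes.

We show that each hyperplane \eqref{eq:sp3} has a non-special conjugate.
Put $z_j=y_j-s'/2$, so that $z_{-j}=-z_j$, and put $\sigma=s+Ns'/2$.
The root hyperplanes are $z_i-z_j\in\Omega$, and \eqref{eq:sp3} reads
\[
 z_1+\dots+z_n+z_j+\sigma\in\Omega .
\]
Up to order, the coefficients of $z_1,\dots,z_n$ are $(2,1,\dots,1)$ or
$(0,1,\dots,1)$. Change the sign of a variable with coefficient $1$.
The new hyperplane is parallel to no special one, except for the coefficients
$(0,1)$ and $(0,1,1)$. In these cases it has the form $-z_i+\sigma\in\Omega$ or
$z_i-z_l+\sigma\in\Omega$, and it is special only if $2\sigma\in\Omega$.
This is excluded by \eqref{eq:NR}.

So the $b_\mu$ have poles only on root hyperplanes, and Proposition \ref{prop:res}
gives (D3).
\end{proof}

\section{Fourier Transforms}

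For $P=(s,s')$, let $K_P$ be the kernel on $V_s\times V'_{s'}$.
We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $q$ be non-torsion. In both cases AA and AC, for every
$D\in\cD(P_1,P_2)$ there is a unique $\widehat D\in\cD'(P_2,P_1)$ such that
\begin{equation}\label{eq:main}
 D\,K_{P_1}=\widehat D\,K_{P_2}.
\end{equation}
The map $D\mapsto\widehat D$ is a linear bijection. Both $\cD$ and $\cD'$ are
closed under composition, and $\widehat{ED}=\widehat D\widehat E$.
In particular, for every $P$ satisfying \eqref{eq:NR}, the algebras $\cD(P,P)$
and $\cD'(P,P)$ are anti-isomorphic.
\end{thm}
\begin{proof}
After shifting, we may assume that $m,m'\ge0$ and that the operators in question
lie in $\cD_+$ or $\cD'_+$. Multiplied by $B/K$, equation \eqref{eq:main} becomes
$\sum a_\lambda\Phi_\lambda=\sum b_\mu\Psi_\mu$.
Existence, uniqueness and bijectivity thus follow from Propositions \ref{prop:A}
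and \ref{prop:C}.

Let $E\in\cD(P_2,P_3)$. Operators in $x$ commute with operators in $y$, so
\begin{equation}\label{eq:comp}
 ED\,K_{P_1}=E\widehat D\,K_{P_2}=\widehat DE\,K_{P_2}
 =\widehat D\widehat E\,K_{P_3}.
\end{equation}
The product $ED$ satisfies (D1). It satisfies (D2), because the elliptic functions
of (D2) for the two factors multiply, term by term, to those for the product.
Its coefficients have poles only on root hyperplanes. By the last expression in
\eqref{eq:comp}, $K^{-1}EDK$ is regular along every root hyperplane in $x$.
So Proposition \ref{prop:res} gives (D3). The same argument applies to
$\widehat D\widehat E$, and then \eqref{eq:comp} says that
$\widehat{ED}=\widehat D\widehat E$.
\end{proof}

In case AC the map and its inverse are the two transforms between the types $A_n$
and $C_n$. In case AA the proof also yields dimensions and generators.

\begin{cor}
In case AA, for $m,m'\ge0$,
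\[
 \dim\cD_+(s,s';m,m')=\binom{m+n}{n}\binom{m'+n}{n}.
\]
This space is spanned by products of $m'$ multiplication operators
$\prod_i\theta(z+x_i)$ and $m$ operators \eqref{eq:exA}, with varying $z$.
\end{cor}
\begin{proof}
Here $\cM=\Theta_{m'}(X)\otimes\Theta_m(Y)$. The function $f(x)g(y)$ corresponds to
the operator $fD_g$, where $\widehat{D_g}$ is the multiplication by $g$.
The basis $\Phi_\lambda(x,\cdot)$ shows that $\Theta_m(Y)$ is spanned by products of
$m$ functions $\prod_j\theta(z+y_j)$, and the same holds for $\Theta_{m'}(X)$.
Now apply Theorem \ref{thm:main}.
\end{proof}

In case AA the assumption \eqref{eq:NR} cannot be dropped. If $s+s'=0$, the operator
$\sum_i\prod_{j\ne i}\theta(x_i-x_j)^{-1}T_i$ belongs to $\cD(s,s';1,-1)$ and
annihilates $K$. To see the latter, multiply the identity for \eqref{eq:exA} by
$\theta(s+s')$ and let $s+s'\to0$.

\section{Algebras with Parameters}

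Parameters enter an elliptic Hecke algebra through prescribed zeros of the
coefficients \cite{R}. We allow such zeros along any weight.
Let $0\ne\varpi\in\Z^n_{\ge0}$, and write $\varpi(x)=\sum_{i=1}^n\varpi_ix_i$ in
either type. Modulo $\nu$, every Weyl group orbit of nonzero weights of $A_n$ or
$C_n$ contains a form of this kind.

\begin{defn}
Let $h_2=h_1+rq$ with $r\in\Z$. An operator $\sum a_\lambda T^\lambda$ of either type
satisfies $\mathrm{V}(\varpi;h_1,h_2)$ if each $a_\lambda$ vanishes on the hyperplanes
\begin{equation}\label{eq:van}
 \varpi(x)+h_1+kq\in\Lambda,\qquad \varpi(\lambda)\le k<r .
\end{equation}
We call $h\in\C$ admissible for $\varpi$ if none of the hyperplanes
$\varpi(x)+h\in\Omega$ of $X$ is special.
\end{defn}

Only countably many $h$ are not admissible. By (D1), the condition extends to the
whole orbit of $\varpi$. For admissible parameters, the composite of operators
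satisfying $\mathrm{V}(\varpi;h_1,h_2)$ and $\mathrm{V}(\varpi;h_2,h_3)$ satisfies
$\mathrm{V}(\varpi;h_1,h_3)$. Indeed, let $h_3=h_2+r'q$ and consider the term
$a'_{\lambda'}(x)a_\lambda(x+q\lambda')$. The range of $k$ required for it is covered
by the ranges $\varpi(\lambda+\lambda')\le k<r+\varpi(\lambda')$ and
$r+\varpi(\lambda')\le k<r+r'$ supplied by its two factors.

\begin{thm}\label{thm:van}
Let $h_1$ be admissible for $\varpi$. Then $D$ satisfies $\mathrm{V}(\varpi;h_1,h_2)$
if and only if $\widehat D$ satisfies $\mathrm{V}(\varpi;q-h_2,q-h_1)$.
Hence Theorem \ref{thm:main} remains true when any number of such conditions is
imposed, each parameter $h$ being sent to $q-h$.
\end{thm}
\begin{proof}
The shift \eqref{eq:shift} acts on both conditions by replacing $h_1$ with
$h_1-dq\sum\varpi_i$ and keeping $h_2$. So we may assume $m,m'\ge0$, $D\in\cD_+$ and
$\widehat D\in\cD'_+$. Let $F\in\cM$ be their common image.
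For $\kappa\in\Z^n_{\ge0}$, let $E_\kappa\subset Z_\kappa$ be the union of the
hyperplanes
\[
 \varpi(x)+h_1+kq\in\Lambda,\qquad\varpi(\kappa)\le k<r .
\]
None of them is special. We claim that $D$ satisfies $\mathrm{V}(\varpi;h_1,h_2)$ if
and only if $F$ vanishes on every $E_\kappa$.

If $\lambda\le\kappa$, then $\varpi(\lambda)\le\varpi(\kappa)$, so the hyperplanes
\eqref{eq:van} for $\lambda$ include those of $E_\kappa$. Together with
Lemma \ref{lm:tri} this gives the ``only if'' part. The ``if'' part follows from
\eqref{eq:rec} by induction on $\kappa$, since $\Phi_\kappa|_{Z_\kappa}$ is a unit
along $E_\kappa$.

On $Z_\kappa$ we have
\[
 \varpi(x)+h_1+kq=-\bigl(\varpi(y)+q-h_2+k'q\bigr),\qquad k'=\varpi(\kappa)+r-1-k,
\]
and $k'$ runs over the same range as $k$. So $E_\kappa$ is also the set attached to
$\mathrm{V}(\varpi;q-h_2,q-h_1)$ in the variable $y$. The claim holds for
$\widehat D$ and the $\Psi_\mu$ by the same proof, and the theorem follows.
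\end{proof}

On the side of $C_n$, the conditions with $\varpi=e_1$ are of the kind attached in
\cite{R} to points which are blown up. The condition with $\varpi=e_1+e_2$
introduces the coupling parameter $t$. Taking $h_1=h_2=t+s'$ for this weight, we obtain:

\begin{cor}\label{cor:t}
In case AC, let $t+s'$ be admissible for $e_1+e_2$; for $n\ge4$ this means
$t\notin\Omega$. The following algebras are anti-isomorphic:
\begin{enumerate}
\item the operators of type $C_n$ in $\cD'(P,P)$ such that $b_\mu$ vanishes on the
zeros of $[\alpha(y)+t]_{\alpha(\mu)}$, for every short root $\alpha$ with
$\alpha(\mu)>0$;
\item the operators of type $A_n$ in $\cD(P,P)$ such that $a_\lambda$ vanishes on
$x_i+x_j+s'+t+kq\in\Lambda$, for $i<j$ and $\lambda_i+\lambda_j\le k<0$.
\end{enumerate}
\end{cor}

\section{Concluding Remarks}

We obtained the Fourier transforms by reading one theta function on $X\times Y$ in
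two ways. Since the parameters appear only as zeros of its restrictions to the
subspaces $Z_\kappa$, a single transform serves for all of them.
In the language of \cite{GK}, the weight $e_1$ corresponds to fundamental matter and
$e_1+e_2$ to antisymmetric matter. Theorem \ref{thm:van} is thus an algebraic
counterpart of the dualities between $SU(n+1)$ and $Sp(n)$ gauge theories proposed in
\cite{GK,JKVZ}.

Two questions are not treated here. One is the extension to torsion $q$, where the
residue conditions no longer define the algebras, and to the resonant values excluded
by \eqref{eq:NR}. The other is the explicit form of $\widehat D$ beyond the finite
recursion \eqref{eq:rec}. The latter is of particular interest for type $C_n$ with
the parameter $t$ and eight further parameters, where the van Diejen system
occurs \cite{R}.

\appendix
\section{Theta Functions}

Let $\theta(u)=\vartheta_1(u;\tau)$ be the odd Jacobi theta function. Its zeros are
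simple and form the lattice $\Lambda$, and for $k,l\in\Z$
\begin{equation}\label{eq:quasi}
 \theta(u+l+k\tau)=(-1)^{k+l}e^{-\pi ik^2\tau-2\pi iku}\,\theta(u).
\end{equation}
For $k\ge0$ we put
\[
 [u]_k=\prod_{j=0}^{k-1}\theta(u+jq),\qquad
 [u]_{-k}=\prod_{j=1}^{k}\theta(u-jq)^{-1}.
\]
Then $[u]_k=\Gamma(u+kq)/\Gamma(u)$ for all $k\in\Z$, where
$\Gamma(u+q)=\theta(u)\Gamma(u)$. For $\operatorname{Im}q>0$ one may take for $\Gamma$
the elliptic gamma function \cite{Ru} times the exponential of a quadratic polynomial.
Since only the ratios $[u]_k$ occur in our statements, $\Gamma$ may equally be
regarded as a symbol.

A meromorphic function $f$ on $V_s$, of either type, has \emph{level} $k$ if
\begin{equation}
 f(x+\beta)=f(x),\qquad
 f(x+\tau\beta)=\exp\Bigl(-\pi ik\sum_{j\in I}(\tau\beta_j^2+2\beta_jx_j)\Bigr)f(x)
 \qquad(\beta\in L_0).
\end{equation}
By \eqref{eq:quasi}, $\prod_{j\in I}\theta(u+x_j)$ has level $1$ for every $u$.
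We denote by $\Theta_k(V_s)$ the space of $W$-invariant holomorphic functions of level
$k$. It is zero for $k<0$. For $k\ge0$ its dimension is the number of dominant weights
of level $k$ of $A_n^{(1)}$ or $C_n^{(1)}$ (see \cite{L} and \cite[Chapter 13]{Kac}),
so that in both types
\begin{equation}
 \dim\Theta_k(V_s)=\binom{k+n}{n}.
\end{equation}

Finally, let $g\ne0$ be a meromorphic function on $\C$ with $g(z+1)=g(z)$ and
$g(z+\tau)=Ce^{-2\pi idz}g(z)$. By the argument principle, $g$ has $d$ more zeros than
poles modulo $\Lambda$. The restriction of a function of level $k$ and type $A_n$ to a
line $x+z(e_1-e_2)$ has $d=2k$.

\end{document}
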